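\documentclass{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ti}{\widetilde}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title{A Two-Chart Construction of Singular Fibers in Fibered Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

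\begin{document}

\begin{abstract}
We give a short proof of Reyes Bastidas' strengthening of Winters' theorem, which decides when a tame configuration of curves is a fiber of a smooth surface with a given number of independent global functions. The surface is built from two charts: an open set of the plane around the nodes, and a line bundle over the smooth locus. We also give short proofs of the accompanying theorems on the glueing of building blocks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singular fibers of a fibered surface were listed by Kodaira \cite{Kod} in genus 1 and by Namikawa and Ueno \cite{NU} in genus 2. In each genus $g \geq 2$ they fall into finitely many families \cite{AW}, which Dokchitser \cite{Dok25} shows how to enumerate. An enumeration of this kind has to be paired with an existence theorem. In characteristic zero, Winters \cite{Win} proved that every numerically admissible configuration is a fiber, if the nearby fibers are allowed to be disconnected. Recently Reyes Bastidas \cite{RB} extended this to tame configurations in any characteristic, and determined how many components the nearby fibers can have.

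The proof in \cite{RB} presents the surface as a resolved quotient of a family of stable curves. It uses tame stable reduction, a valuative criterion for root stacks, Riemann's existence theorem, equivariant deformations, the resolution of the quotient singularities, and the classification in \cite{Dok25}. In this paper we construct the smooth surface directly, without any of these and without Winters' theorem. We rely on three general results: the structure of the Jacobian of a nodal curve, Grothendieck's existence theorem, and Artin approximation.

We work over an algebraically closed field $K$ of characteristic $p \geq 0$. A \textit{combinatorial singular fiber} $(\Gamma,\{m_i\})$ is a connected projective nodal curve $\Gamma$ with an integer $m_i \geq 1$ for each irreducible component $\Gamma_i$, such that
\[m_i \quad \text{divides} \quad \sum_{j \neq i} m_j \cdot \#(\Gamma_i \cap \Gamma_j). \tag{$*$}\]
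The components may have nodes. Write $g(\cdot)$ for the arithmetic genus, and $\nu_i$ for the number of points where $\Gamma_i$ meets the other components. The Euler characteristic of the fiber is $\chi = \sum m_i(2 - 2g(\Gamma_i) - \nu_i)$.

\begin{theorem}[{= \cite[Theorem 1.3]{RB}}]\label{main}
Let $d \geq 1$ and $g \geq 2$, and let $(\Gamma,\{m_i\})$ be a combinatorial singular fiber with $\chi = 2d(1-g)$. Suppose that $\Gamma_i \cong \P^1$ and $\nu_i \leq 2$ whenever $p \mid m_i$. The following are equivalent.
\begin{enumerate}
\item There are a smooth surface $X$, a curve $B$ with a smooth point $0$, and a proper morphism $X \to B$ with smooth geometric generic fiber, such that $X_{0,red} \cong \Gamma$, $X_0 = \sum m_i\Gamma_i$ and $\dim H^0(X_0,\O_{X_0}) = d$.
\item Either $d = \gcd(\{m_i\})$, or $g(\Gamma) \geq 1$ and $d$ divides $\gcd(\{m_i\})$.
\end{enumerate}
\end{theorem}

Here is the idea. We want a surface around $\Gamma$ with a function $t$ whose divisor is $\sum m_i\Gamma_i$. A neighborhood of all the nodes of $\Gamma$ is a plane curve $\prod F_i = 0$, and there we take $t = v\prod F_i^{m_i}$ with $v$ a unit. Over the smooth locus we take the total space of a line bundle, with $t = u_iz^{m_i}$. Because $\Pic^0(\Gamma)$ is divisible, the two expressions can be given the same leading term, and then a formal change of coordinates makes them equal. With only two charts there is no cocycle condition. We are also free to prescribe the torsion line bundle $\O(-D)|_\Gamma$, where $D = X_0/\gcd(\{m_i\})$, and its order determines $d$. Sections \ref{sec:tame} and \ref{sec:existence} contain the whole proof.

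In \cite{RB}, Theorem \ref{main} is deduced from two theorems on building blocks. We do not need them, but they are of independent interest, and Section \ref{sec:blocks} proves both, with one toric cone in place of the continued fraction computations. Informally, they say the following.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{RB}; see Theorems \ref{decomposition} and \ref{glueing-exists}}]
The central fiber of a resolved tame quotient of a family of nodal curves is obtained, combinatorially, by glueing its building blocks along marked chains. Every compatible glueing of building blocks arises in this way.
\end{theorem}

Several ingredients come from earlier work. The closest construction is complex analytic: plumbing line bundles that carry functions $u_iz^{m_i}$ gives Takamura's linear degenerations \cite{Tak}; see also \cite{MM}. Our second chart is borrowed from there. What we add is the single plane chart, which replaces the plumbing in every characteristic and keeps track of $\O(-D)|_\Gamma$. Lemma \ref{normal-form} is an elementary analogue of the local uniqueness of log smooth liftings \cite{Kato}. Proposition \ref{functions} is a form of Raynaud's theorem on cohomological flatness \cite{Ray}, and its upper bound adapts an argument of Gabber and Lodh \cite[Section 3]{GL}. For $d=1$, the implication $(1) \Rightarrow (2)$ goes back to \cite[Corollary 7.4]{LLR}, which is reproved in \cite{Mar}. In Section \ref{sec:blocks}, the use of quotients goes back to \cite{NU,Vie}, chains are indexed by fractions as in \cite{Dok21}, and the existence proof is formal patching in the style of \cite{HS}.

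Throughout, when $p = 0$ every positive integer counts as prime to $p$.

\section{Tame Fibers and Their Global Functions}\label{sec:tame}

For a combinatorial singular fiber we write
\[m = \gcd(\{m_i\}), \qquad n_i = m_i/m, \qquad D = \sum n_i\Gamma_i.\]
The next condition is the one in Saito's criterion for tame reduction \cite{Sai}, a result we do not use.

\begin{definition}
We call $(\Gamma,\{m_i\})$ \textit{tame} if every component with $p \mid m_i$ is a $\P^1$ with $\nu_i = 2$ whose neighbors have multiplicity prime to $p$. In particular, $p \nmid m$.
\end{definition}

\begin{lemma}\label{is-tame}
The fiber in Theorem \ref{main} is tame.
\end{lemma}

\begin{proof}
Call $\Gamma_i$ bad if $p \mid m_i$ and it violates the definition. Since $\nu_i \leq 2$, condition $(*)$ shows that all neighbors of a bad component have multiplicity divisible by $p$, so they are bad too. Thus if one component is bad, all are. Then they all are copies of $\P^1$ with $\nu_i \leq 2$, which gives $\chi \geq 0$, a contradiction.
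\end{proof}

\begin{theorem}[{\cite[Section 9.2]{BLR}}]\label{jacobian}
Let $\Gamma$ be a connected projective nodal curve. The group $\Pic^0(\Gamma)$ of line bundles of degree zero on every component is an extension of an abelian variety by a torus, of total dimension $g(\Gamma)$.
\end{theorem}

Hence $\Pic^0(\Gamma)$ is divisible. It is trivial if $g(\Gamma) = 0$, and otherwise it has elements of every order prime to $p$. We also recall that every line bundle on $\Gamma$ comes from a divisor supported on the smooth locus.

\begin{proposition}\label{functions}
Let $X \to B$ be a proper morphism from a smooth surface to a curve, with a connected fiber $X_0 = \sum m_i\Gamma_i$ over a smooth point $0$. Assume that $p \nmid m$. Then the order $r$ of $\N = \O_X(-D)|_\Gamma$ divides $m$, and
\[\dim H^0(X_0,\O_{X_0}) = m/r.\]
\end{proposition}

\begin{proof}
A local parameter $t$ at $0$ trivializes $\N^m$, so $r \mid m$. Put $d = m/r$.

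Choose local equations $s_\alpha$ of $rD$ that induce one global trivialization of $\N^r$. The units $t/s_\alpha^d$ restrict to a global function on $\Gamma$. This is a constant, and after scaling it is $1$. Since $p \nmid d$, in the completion of $X$ along $\Gamma$ each of these units has a unique $d$-th root that restricts to $1$. Multiplying $s_\alpha$ by this root we get $s_\alpha^d = t$, and by the same uniqueness the $s_\alpha$ now glue to a formal function $s$. The functions $1,s,\ldots,s^{d-1}$ vanish along $\Gamma_i$ to distinct orders less than $m_i$, so they are linearly independent on $X_0$.

For the opposite inequality, let $\phi \neq 0$ be a function on $X_0$, and let $\phi_\alpha$ be local lifts to $X$. The number
\[\frac{a}{b} = \min_{i,\alpha} \frac{\ord_{\Gamma_i}\phi_\alpha}{m_i}\]
is less than $1$ and does not depend on the lifts. The functions $\phi_\alpha^b/t^a$ are regular. Their restrictions to $\Gamma$ agree, because two lifts differ by a multiple of $t$ and $a/b < 1$. So they restrict to a constant, which is nonzero, as we see on a component attaining the minimum. Therefore $\dv \phi_\alpha = \frac{a}{b}X_0$ near $\Gamma$. This divisor is integral, so it is $kD$ for an integer $0 \leq k < m$. The $\phi_\alpha$ then trivialize $\N^k$, so $r \mid k$, and there are at most $d$ possible values of $k$. Two functions with the same $k$ give proportional trivializations, so subtracting a multiple of one from the other gives zero or increases $k$. Hence the dimension is at most $d$.
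\end{proof}

\section{Existence of Fibrations with Specified Conormal Bundle}\label{sec:existence}

We first record the change of coordinates that will glue the two charts, and the standard passage from a formal surface to an algebraic one.

\begin{lemma}\label{normal-form}
Let $\widehat R$ be a $K$-algebra, complete with respect to a nonzerodivisor $F$, such that $R = \widehat R/(F)$ is the ring of a smooth affine curve. Let $\hat u \in \widehat R$ be a unit with image $u \in R$, and let $k \geq 1$. Suppose that $p \nmid k$, or that $du$ vanishes nowhere. Then there is a $K$-algebra isomorphism $R[[z]] \to \widehat R$ which reduces to the identity of $R$, sends $z$ to $F$ modulo $F^2$, and sends $uz^k$ to $\hat uF^k$.
\end{lemma}

\begin{proof}
Since $R$ is smooth over $K$, the map $\widehat R \to R$ has a $K$-algebra section $\sigma$. Any such section, together with any generator of $(F)$ as the image of $z$, defines an isomorphism $R[[z]] \to \widehat R$. If $p \nmid k$, send $z$ to $F\cdot(\hat u/\sigma(u))^{1/k}$, taking the root that is $1$ modulo $F$. If $du$ vanishes nowhere, then $u \colon \Spec R \to \A^1$ is \'etale, so $\sigma$ can be chosen with $\sigma(u) = \hat u$. In this case send $z$ to $F$.
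\end{proof}

\begin{lemma}\label{algebraization}
Let $\fX$ be a flat proper formal scheme over $K[[t]]$ with a line bundle that is ample modulo $t$. Then $\fX$ is the completion of a flat projective $K[[t]]$-scheme. Moreover, there are an \'etale neighborhood $(B,0)$ of the origin of $\A^1 = \Spec K[t]$ and a flat projective morphism $X \to B$ that agrees with $\fX$ modulo $t^2$.
\end{lemma}

\begin{proof}
The first statement is Grothendieck's existence theorem \cite[III, 5.4.5]{EGA}. It gives a $K[[t]]$-point of a Hilbert scheme. By Artin approximation \cite[Theorem 1.10]{Art}, any $K[[t]]$-point of a $K$-scheme of finite type agrees modulo $t^2$ with a $B$-point, for some \'etale neighborhood $B$. Pull back the universal family to $B$.
\end{proof}

\begin{theorem}\label{realization}
Let $(\Gamma,\{m_i\})$ be a tame combinatorial singular fiber, and let $L$ be a line bundle on $\Gamma$ with $L^m \cong \O_\Gamma$. Then there is a projective morphism $X \to B$ from a smooth surface to a smooth curve, smooth away from a point $0 \in B$, such that
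\[X_{0,red} \cong \Gamma, \qquad X_0 = \sum m_i\Gamma_i, \qquad \O_X(-D)|_\Gamma \cong L.\]
\end{theorem}

\begin{proof}
Let $V$ be the smooth locus of $\Gamma$. It is the disjoint union of the curves $V_i = V \cap \Gamma_i$.

\smallskip
\textit{Step 1: the chart around the nodes.} Embed $\Gamma$ in a projective space, and let $\Sigma \subseteq \Gamma$ be a finite set containing the nodes and a point of each component. The secant lines through points of $\Sigma$ and the tangent spaces at these points sweep out a set of dimension at most $2$. Project from a linear space of codimension $3$ that avoids this set. We get a finite map $\Gamma \to \P^2$ for which each point of $\Sigma$ is an entire scheme-theoretic fiber. By Nakayama's lemma, the map is a closed immersion over a neighborhood of the image of $\Sigma$. Thus some dense open $U \subseteq \Gamma$ containing the nodes is a closed curve in an affine open set $S \subseteq \A^2$.

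Let $F_i$ be an irreducible polynomial defining $U \cap \Gamma_i$, and put
\[s = \prod_i F_i^{n_i}, \qquad w_i = (s/F_i^{n_i})|_{\Gamma_i}, \qquad E = \sum_i \dv(w_i)|_{V_i}.\]
The rational function $w_i$ has order $n_j$ at each point of $\Gamma_i \cap \Gamma_j$ and is a unit at the nodes of $\Gamma_i$. So by $(*)$, the degree of $E$ on $\Gamma_i$ is a multiple of $n_i$. Since $L$ is torsion, we can therefore bring $\O(E) \otimes L^{-1}$ into $\Pic^0(\Gamma)$ by subtracting $n_i$ times a divisor on $V_i$ for each $i$. In $\Pic^0(\Gamma)$ every element is divisible by $\prod n_i$. Hence there are divisors $A_i$ on $V_i$ such that
\[T = E - \sum n_iA_i \qquad \text{satisfies} \qquad \O_\Gamma(T) \cong L.\]
As $L^m$ is trivial, there is a rational function $v$ on $\Gamma$, a unit at the nodes, with $\dv v = -mT$. Shrink $S$, keeping $U$ dense and keeping the nodes, so that $U$ misses the $A_i$ and $v$ extends to a unit on $S$. On $S$ we define
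\[t = vs^m = v\prod F_i^{m_i}.\]
Its leading coefficient along $\Gamma_i$ is $u_i = vw_i^m$, and by construction
\begin{equation}\label{leading}
\dv(u_i)|_{V_i} = m_iA_i.
\end{equation}

\smallskip
\textit{Step 2: the chart along the smooth locus.} Let
\[S_i = \Spec_{V_i} \bigoplus_{k \geq 0}\O_{V_i}(-kA_i)z^k\]
be the total space of $\O_{V_i}(A_i)$, with $V_i$ as its zero section. If $a$ is a local equation of $A_i$, then $y = az$ is a coordinate on the fibers. On $S_i$ we define
\[t = u_iz^{m_i} = (u_i/a^{m_i})\,y^{m_i}.\]
By \eqref{leading}, this is a regular function with divisor $m_iV_i$.

\smallskip
\textit{Step 3: glueing.} Suppose first that $p \mid m_i$. By tameness, $\Gamma_i$ has a coordinate $x$ for which $V_i = \P^1 \setminus \{0,\infty\}$, and the other component $\Gamma_j$ through $0$ has $p \nmid m_j$. By \eqref{leading}, $u_i$ is $x^{m_j}$ times a $p$-th power, so
\begin{equation}\label{dlog}
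du_i/u_i = m_j\,dx/x \quad \text{vanishes nowhere on } V_i.
\end{equation}
Thus, for every $i$, Lemma \ref{normal-form} applies over the affine curve $U \cap V_i$, with $F = F_i$, $k = m_i$ and $\hat u = t/F_i^{m_i}$. It identifies the completions of $S$ and $S_i$ along this curve and matches the two functions $t$. Glue the completion of $S$ along $U$ to the completion of $\bigsqcup S_i$ along $V$ by these isomorphisms. We obtain a formal surface $\fX$ with reduced scheme $U \cup V = \Gamma$, and a function $t$ on it with divisor $\sum m_i\Gamma_i$.

The function $s$ generates $\O_\fX(-D)|_\Gamma$ over $U$. Over $V_i$, the same rational section is $w_iz^{n_i} = (w_i/a^{n_i})y^{n_i}$, and $y^{n_i}$ is a local generator. So its divisor is $T$, and $\O_\fX(-D)|_\Gamma \cong L$.

\smallskip
\textit{Step 4: the fibration.} The function $t$ makes $\fX$ flat and proper over $K[[t]]$. Taking one fiber of each $S_i \to V_i$ gives a Cartier divisor on $\fX$ that is ample on $\Gamma$. Let $X \to B$ be given by Lemma \ref{algebraization}. The subscheme $t^2 = 0$ determines the fiber $X_0$, the tangent spaces of $X$ along $\Gamma$, and the sheaf $\O(-D)/\O(-D-\Gamma)$. So $X$ is a smooth surface along $\Gamma$, with the required fiber and line bundle.

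It remains to see that the nearby fibers are smooth. Near $\Gamma$, the form $dt/t$ is a section of the vector bundle $\Omega_X^1(\log\Gamma)$. It does not vanish at any point of a component with $p \nmid m_i$, since its residue there is $m_i$. By tameness, every other point of $\Gamma$ lies in some $V_i$ with $p \mid m_i$. There $t = \e y^{m_i}$ with $\e|_{V_i} = u_i/a^{m_i}$, so $dt/t = d\e/\e$ restricts to $du_i/u_i$, which does not vanish by \eqref{dlog}. By properness, after shrinking $B$ the surface $X$ is smooth and $dt$ has no zeros outside $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{is-tame} the fiber is tame, and so $p \nmid m$.

$(1) \Rightarrow (2)$. By Proposition \ref{functions}, $d = m/r$, where $r$ is the order of an element of $\Pic^0(\Gamma)$. So $d \mid m$. If $g(\Gamma) = 0$, this group is trivial and $d = m$.

$(2) \Rightarrow (1)$. By Theorem \ref{jacobian} there is $L \in \Pic^0(\Gamma)$ of order $m/d$. The fibration that Theorem \ref{realization} attaches to $L$ has $\dim H^0(X_0,\O_{X_0}) = d$ by Proposition \ref{functions}.
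\end{proof}

\section{Glueing of Building Blocks}\label{sec:blocks}

This section is independent of the previous two. Fix primitive roots of unity $\zeta_n$, for $p \nmid n$, with $\zeta_{nk}^k = \zeta_n$. Let $X \to \Delta = \Spec K[[t]]$ be a flat projective family with smooth generic fiber and nodal central fiber $C$, possibly disconnected. Suppose that $\mu_n$ acts on it, with a generator $f$ covering $t \mapsto \zeta_nt$. We call this an \textit{equivariant family}. Let $\ti X_0$ be the fiber $t^n = 0$ of the minimal resolution of $X/\mu_n$. Its \textit{principal components} are those coming from $C$. The same construction applies to $C^\nu \times \Delta$, where $C^\nu$ is the normalization. The connected components of the resulting fiber are the \textit{building blocks} of $\ti X_0$. They depend only on $(C^\nu,f)$.

For $q \in C^\nu$, let $h$ be the size of its orbit and put $N = n/h$. Define $\rho \in \frac1N\Z \cap (0,1]$ by requiring that $f^h$ act on the tangent line at $q$ by $\zeta_N^{N\rho}$. A node of $C$ has two branches, with the same $h$ and with numbers $\rho,\rho'$. We call the node \textit{swapped} if its branches lie in one orbit. In that case $h$ is even and $f^{h/2}$ exchanges them.

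At a smooth point of $C$, averaging gives formal coordinates $x,t$ on $X$ with $f^h \colon x \mapsto \zeta_N^{N\rho}x$. We recall the analogue for nodes.

\begin{lemma}\label{node}
At a node, the complete local ring of $X$ is $K[[x,y,t]]/(xy-t^k)$, where for some integer $j$:
\begin{enumerate}
\item if the node is not swapped, $f^h \colon (x,y) \mapsto (\zeta_N^{N\rho}x,\zeta_N^{N\rho'}y)$ and $k = N(\rho+\rho'+j)$, with $j \geq -1$;
\item if it is swapped, $f^{h/2} \colon (x,y) \mapsto (y,\zeta_N^{N\rho}x)$ and $k = 2N(\rho+j)$, with $j \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By averaging, choose coordinates $x,y$ on the branches that transform as stated, and lift them equivariantly. Averaging again, the equation of $X$ is $xy - \phi(t) + xy_1 + yx_1$, where $x_1,y_1 \in (t)$ transform like $x,y$. Replacing $(x,y)$ by $(x+x_1,y+y_1)$ at least doubles the order in $t$ of the error term. In the limit the equation is $xy = \phi(t)$. By generic smoothness $\phi \neq 0$, so $\phi$ is $t^k$ times an invariant unit. Absorb this unit into $x$ in case (1). In case (2) we have $p \neq 2$, and we absorb its square root into both $x$ and $y$. The formulas for $k$ say that $xy$ and $t^k$ have the same character, and the bounds on $j$ follow from $k > 0$.
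\end{proof}

The minimal resolution of a toric surface is given, in any characteristic, by the minimal regular subdivision of its cone \cite[Section 2.6]{Ful}. We label the ray through $(\lambda,1)$ by the fraction $\lambda$, and the ray through $(1,0)$ by $\infty$. For rational $\alpha \leq \beta$, let $P[\alpha,\beta]$ be the increasing list of rays in the minimal regular subdivision of $[\alpha,\beta]$, ends included.

If $c$ is a term of $P[\alpha,\beta]$, then this list is the concatenation of $P[\alpha,c]$ and $P[c,\beta]$. A fraction strictly between two consecutive terms has a larger denominator than both, since its vector is a positive integer combination of theirs. Hence for $c \in [\alpha,\beta]$,
\[\text{if $c$ has least denominator in $[\alpha,c]$, or in $[c,\beta]$, then $c$ is a term of $P[\alpha,\beta]$.} \tag{$**$}\]
In particular, every integer in $[\alpha,\beta]$ is a term.

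In all our local models, the Laurent monomials in $x,t$ fixed by $f^h$ form the lattice with basis
\[w = xt^{-N\rho}, \qquad \tau = t^N.\]
So the quotient by $f^h$ is toric, and a boundary curve has label $\lambda = \ord w/\ord\tau$. Since $t^n = \tau^h$, its multiplicity in the fiber is $h$ times the denominator of $\lambda$.

At a point $q$ of $C^\nu \subseteq C^\nu \times \Delta$, the curves $t=0$ and $x=0$ give the cone $[-\rho,\infty]$. If $\rho<1$, it is resolved by $P[-\rho,0]$ followed by $\infty$, because the ray next to $\infty$ must be an integer. If $\rho = 1$ the quotient is smooth, and we reach the same list by blowing up the image of $q$. In both cases we call $P[-\rho,0]$ the \textit{marked chain} at $q$. It starts with the principal component and ends with a curve of multiplicity $h$.

\begin{theorem}\label{decomposition}
The components, incidences and multiplicities of $\ti X_0$ are obtained from those of its building blocks by the following operation for each orbit of nodes, with $j$ as in Lemma \ref{node}.
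\begin{enumerate}
\item If the node is not swapped, replace the two marked chains by the chain $P[-\rho,\rho'+j]$, whose ends are the principal components. Explicitly:
\begin{itemize}
\item if $j>0$, join the last curves of the marked chains through $j-1$ rational curves of multiplicity $h$;
\item if $j=0$, identify these last curves;
\item if $j=-1$, let $c$ be a fraction of least denominator in $[-\rho,\rho'-1]$. Cut the first chain after its term $c$ and the second after its term $-1-c$, and identify these two terms. If one of them is a principal component, it is the one we keep.
\end{itemize}
\item If the node is swapped, prolong the marked chain to $P[-\rho,j]$ by $j$ rational curves of multiplicity $h$, and attach two rational curves of multiplicity $h/2$ to the last curve.
\end{enumerate}
The self intersections are then determined, since every component has intersection zero with $\ti X_0$.
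\end{theorem}

\begin{proof}
Away from the nodes, $X$ and $C^\nu \times \Delta$ have the same local models, so nothing changes there.

(1) Along the two branches, $(\ord x,\ord t)$ is $(0,1)$ and $(k,1)$. So the cone is $[-\rho,\,k/N-\rho] = [-\rho,\rho'+j]$. The reflection $\lambda \mapsto j-\lambda$ identifies the second marked chain with $P[j,\rho'+j]$. If $j \geq 0$, split $P[-\rho,\rho'+j]$ at the integers $0,\ldots,j$. If $j=-1$, then by $(**)$ the fraction $c$ is a term of each of $P[-\rho,\rho'-1]$, $P[-\rho,0]$ and $P[-1,\rho'-1]$. Split all three at $c$.

(2) As in (1), the quotient by $f^h$ is resolved by $P[-\rho,\rho+2j]$. On this resolution $f^{h/2}$ induces an involution. With $\xi = w/\tau^j$, it is $(\xi,\tau) \mapsto (\kappa/\xi,-\tau)$ for a constant $\kappa \neq 0$. So it reverses the chain, and its only fixed points are the points $\xi = \pm\sqrt\kappa$ of the middle curve $\lambda = j$. It acts by $-1$ on their tangent planes, so their images are $A_1$ singularities. Each is resolved by one $(-2)$-curve, along which $\tau^h$ has order $h/2$. This gives the stated configuration. The neighbors of the curve $\lambda = j$ now have total multiplicity at least $2h$, and the exceptional curves with $\lambda<j$ keep their self intersections. So no exceptional curve is a $(-1)$-curve, and the resolution is minimal.
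\end{proof}

\begin{remark}
These are the rules of \cite[Section 4]{RB}, whose correction terms $\e$ record the blow-up at points with $\rho=1$. Only the case $j=-1$, $(\rho,\rho') \neq (1,1)$ needs translating. Let $v_0,\ldots,v_\ell$ be the primitive vectors of $P[-\rho,0]$, and $v'_0,\ldots,v'_{\ell'}$ those of $P[-1,\rho'-1]$ in decreasing order. Put $v_{\ell+1} = -v'_{\ell'+1} = (1,0)$, and write $v_{i-1}+v_{i+1} = e_iv_i$ and $v'_{i-1}+v'_{i+1} = f_iv'_i$. Let $v_r = v'_s$ be the vector of $c$. Then $v_{r+1}+v'_{s+1}$ is a multiple of $v_r$ by regularity, and it equals $v_r$ by comparing denominators. So the fan $v_0,\ldots,v_{\ell+1},-v'_{\ell'},\ldots,-v'_0$ refines the regular fan $v_0,\ldots,v_{r+1},-v'_{s+1},\ldots,-v'_0$. This is the blow-down
\[[e_1,\ldots,e_\ell,1,f_{\ell'},\ldots,f_1] \rightsquigarrow [e_1,\ldots,e_r,1,1,f_s,\ldots,f_1]\]
of \cite{RB}. The same identity gives the curve $c$ self intersection $-(e_r+f_s-1)$ when $r,s>0$. When $r=0$ it gives $v'_{s-1} = v_1+(f_s-1)v_0$, which is the correction term $\delta = f_s-1$. The case $s=0$ is symmetric.
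\end{remark}

\begin{theorem}\label{glueing-exists}
Take finitely many building blocks, finitely many disjoint pairs $(q,q')$ of points on their principal components, and an integer $j$ for each pair. Assume for each pair that
\begin{itemize}
\item if $q \neq q'$, the two points have the same $h$, and $\rho+\rho'+j>0$;
\item if $q = q'$, then $h$ is even and $j \geq 0$.
\end{itemize}
Then there is an equivariant family with these building blocks, whose fiber $\ti X_0$ is obtained from them by operation (1) of Theorem \ref{decomposition} at the pairs with $q \neq q'$ and operation (2) at the others, with the given integers $j$.
\end{theorem}

\begin{proof}
The blocks come from a smooth curve $C^\nu$ with an automorphism $f$ of order $n$ prime to $p$. Lift each pair to $C^\nu$, taking $q' = f^{h/2}(q)$ in the second case, and identify $f^i(q)$ with $f^i(q')$ for all $i$. This gives a nodal curve $C$ on which $f$ acts. Let $\iota \colon V \to C$ be its smooth locus. It suffices to find an equivariant family with central fiber $C$ and with the values of $k$ that Lemma \ref{node} assigns to the given $j$.

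At one node of each orbit, choose branch coordinates $x,y$ transforming as in that lemma. By the choice of $k$, the stabilizer acts on $K[[x,y,t]]/(xy-t^k)$. This ring maps equivariantly to $K((x))[[t]] \times K((y))[[t]]$, by $y \mapsto t^k/x$ in the first factor and $x \mapsto t^k/y$ in the second. Transporting these data along the orbits gives an equivariant map $Q \to \Phi[[t]]$ of sheaves of rings supported at the nodes. Laurent expansion gives an equivariant map $\iota_*\O_V \to \Phi$. For $l \geq 1$, let $\O_l$ be the kernel of the difference map
\[(\iota_*\O_V)[t]/(t^l) \times Q/(t^l) \longrightarrow \Phi[t]/(t^l).\]
It is a sheaf of rings with a $\mu_n$-action. For $l=1$ the kernel is $\O_C$, and the map is onto by weak approximation. So the map is onto for every $l$. Its source and target are flat over $K[t]/(t^l)$, hence $\O_l$ is flat and $\O_{l+1}/(t^l) = \O_l$. Thus $\O_l$ is built from $\O_C$ by square-zero extensions with ideal $\O_C$, and $(C,\O_l)$ is a scheme \cite[I, 5.1.9]{EGA}. At the nodes, the completion of $\O_l$ maps isomorphically to $Q/(t^l)$, since this holds modulo $t$ and the target is flat.

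These schemes form a flat proper formal scheme over $K[[t]]$ that is a product over $V$. Constant sections through a point of each component of $V$ give an ample divisor. By Lemma \ref{algebraization} the formal scheme is the completion of a projective family $X \to \Delta$. The action algebraizes too, as do all morphisms between completions of proper $K[[t]]$-schemes \cite[III, 5.4.1]{EGA}. The family is smooth along $V$ and has the equations $xy=t^k$ at the nodes, so its generic fiber is smooth.
\end{proof}

\end{document}
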